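# The Nitsche conjecture from the maximum principle for mean chords

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Nitsche conjecture, including the equality case and with no boundary regularity assumed. The key observation is that the mean chord length of the images of circles under a harmonic map is subharmonic on a rectangle. Jensen's inequality bounds it on the boundary of the rectangle, and the maximum principle gives the sharp bound. The same lemma gives a short proof of the stronger quadratic-mean theorem of Iwaniec, Kovalev and Onninen, for all moduli at once.

## 1. Introduction

Write $A(r,R)=\{z\in\mathbb C: r<|z|<R\}$, where $0<r<R<\infty$. Nitsche [8] conjectured the existence criterion below in 1962. After partial results by Lyzzaik [7], Weitsman [9] and Kalaj [6], and their own work [4], Iwaniec, Kovalev and Onninen proved the following two theorems [5, Theorems 1.4 and 1.6].

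**Theorem A.** *A harmonic homeomorphism $h$ of $A(r,R)$ onto $A(r_*,R_*)$ exists if and only if*
$$\frac{R_*}{r_*}\ge \frac12\Big(\frac Rr+\frac rR\Big).$$
*If equality holds, and $h$ preserves orientation and the order of the boundary components, then for some real $\alpha$*
$$h(z)=\frac{r_*}2\Big(\frac zr+\frac r{\bar z}\Big)e^{i\alpha}.\tag{1}$$

**Theorem B.** *Let $\Omega\subset\mathbb C$ be a doubly connected domain whose bounded complementary component is the disc $\{|w|\le r_*\}$. Let $h$ be a harmonic homeomorphism of $A(r,R)$ onto $\Omega$ that preserves orientation and the order of the boundary components. Then for $r<\sigma<R$*
$$\Big(\frac1{2\pi}\int_0^{2\pi}|h(\sigma e^{i\theta})|^2\,d\theta\Big)^{1/2}\ge\frac{r_*}2\Big(\frac\sigma r+\frac r\sigma\Big).$$
*Equality for one $\sigma$ forces (1), and hence equality for all $\sigma$.*

### Previous proofs

The proof in [5] approximates $h$ by maps that are smooth at the inner boundary and then treats two ranges of the modulus separately. Thin annuli require a weighted integral identity. Thick annuli require a Jacobian–energy inequality for harmonic self-maps of the disc and the positivity of an infinite family of quadratic forms. Each of these last two needs an appendix.

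In 2026 Deng, Li, Liu and Ma [2] gave a second proof of Theorem A, the simplest earlier one that I know. It also covers higher dimensions and non-injective maps of nonzero degree, which are not treated here. Their proof of the inequality uses angular monotonicity of the annular Poisson kernels, a Borel right inverse of $h/|h|$ on each circle, and a sharp contraction theorem for vector measures associated with couplings. Their equality case uses, in addition, weak limits of couplings, a classification of extremal couplings, and a Hölder estimate for a boundary trace. As reported in [2, §1.3], Zhong and Kalaj subsequently proved a mean-width contraction theorem that is equivalent to the continuous-kernel case of the coupling theorem.

### What is new

We prove Theorem A by applying the maximum principle to one explicit function, the mean chord (5). Beyond elementary plane topology, the inequality uses only Fatou's theorem on boundary values, Jensen's inequality and the maximum principle. The equality case takes two more paragraphs. No kernel estimates, measurable selections, couplings, approximation of $h$, or case distinctions in the modulus are needed.

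The argument also proves the following sharp length estimate, which appears to be new.

**Theorem C.** *Let $h$ be a harmonic homeomorphism of $A(1,e^T)$ onto $A(1,R_*)$ that preserves orientation and the order of the boundary components. For $0<t<T$, the image of the circle $|z|=e^t$ has length at most $2\pi\rho(t)$, where*
$$\rho(t)=\frac{\sinh(T-t)+R_*\sinh t}{\sinh T}.$$
*Equality for one $t$ forces $h(e^{t+i\theta})\equiv\rho(t)e^{i(\theta+\alpha)}$ for some real $\alpha$.*

Each image curve surrounds the unit disc, so its length is at least $2\pi$. Hence $\rho'(0)\ge0$, and this is exactly the Nitsche bound.

Sections 2–4 prove Theorems A and C. Section 5, which is not needed for them, proves Theorem B.

**Sources of ideas.** Forming a subharmonic function of $(t,s)$ from values at the angles $\theta\pm s$ is the device behind Baernstein's star function [1]. Averages of squared chords of monotone circle maps occur in Hall's work [3]. Our use of the concavity of the sine is a planar relative of the cap-barycenter concavity in the first version of [2]. That paper also works with measurable traces, and it also concludes by differentiating the radial solution at the inner boundary. The use of Fourier coefficients for the quadratic mean follows [4, 5]. No result of these papers is used below.

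## 2. Normalization and boundary values

Scale so that $r=r_*=1$, put $T=\log R$, and write $z=e^{t+i\theta}$. Then $h=h(t,\theta)$ is harmonic on $(0,T)\times\mathbb R$ and $2\pi$-periodic in $\theta$. The Nitsche bound reads $R_*\ge\cosh T$, and the map (1) is $\cosh t\;e^{i(\theta+\alpha)}$.

Norms $\|\cdot\|_p$ refer to the measure $d\theta/2\pi$ on a period. For a periodic harmonic function $u$, put
$$\ell_u(t)=\|u_\theta(t,\cdot)\|_1 .$$
Thus the closed curve $u(t,\cdot)$ has length $2\pi\ell_u(t)$.

Let $h$ be a harmonic homeomorphism onto a domain $\Omega$ as in Theorem B, for example $\Omega=A(1,R_*)$. A homeomorphism matches the two ends of the source with those of the target, and it takes each circle $t=\text{const}$ to a Jordan curve surrounding the unit disc. After the substitutions $t\mapsto T-t$ and $\theta\mapsto-\theta$, if necessary, we may therefore assume that

* $|h(t,\theta)|\to1$ if and only if $t\to0$;
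* $h=|h|e^{i\varphi}$, where $\varphi$ is smooth and $\varphi(t,\theta+2\pi)=\varphi(t,\theta)+2\pi$.

No substitution is needed if $h$ preserves orientation and the order of the boundary components. Since $|h_\theta|\ge|h||\varphi_\theta|\ge\varphi_\theta$, we have
$$\ell_h(t)\ge1\qquad(0<t<T).\tag{2}$$

Call a function $f$ *monotone* if $f=e^{i\xi}$, where $\xi$ is real and nondecreasing on a $2\pi$-periodic set of full measure and $\xi(\theta+2\pi)=\xi(\theta)+2\pi$. Jumps and intervals of constancy are allowed.

**Lemma 1.** *The limit $h(0,\cdot)=\lim_{t\to0}h(t,\cdot)$ exists a.e. and in $L^2$, and it is monotone. If $\Omega=A(1,R_*)$, the same holds for $h(T,\cdot)/R_*$.*

*Proof.* The map $h$ is bounded near $t=0$. The limit therefore exists a.e. by Fatou's theorem, and in $L^2$ by bounded convergence. Wherever it exists it equals $e^{i\xi(\theta)}$, where $\xi(\theta)=\lim_{t\to0}\varphi(t,\theta)$. We must show that $\xi(\theta_1)<\xi(\theta_0)$ implies $\theta_1<\theta_0$.

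The map $(\log|h|,\varphi)$ is a homeomorphism of the strip onto $\widetilde\Omega=\{(x,y):e^{x+iy}\in\Omega\}$. Let $\Theta$ be the $\theta$-coordinate of its inverse, so that $\Theta(x,y-2\pi)=\Theta(x,y)-2\pi$. Choose $y_0$ with $\xi(\theta_1)<y_0<\xi(\theta_0)$.

On the curve $\{\Theta=\theta_0\}$, the condition $x\to0$ forces $t\to0$ and hence $y\to\xi(\theta_0)$. So for small $\delta$ the half-strip $S=(0,\delta)\times(-\infty,y_0)$ lies in $\widetilde\Omega$ and misses this curve. Since $S$ is connected and $\Theta$ is unbounded below on $S$, we get $\Theta<\theta_0$ on $S$. The curve $\{\Theta=\theta_1\}$ enters $S$, so $\theta_1<\theta_0$.

For the outer circle, use the half-strip $(\log R_*-\delta,\log R_*)\times(-\infty,y_0)$ in the same way. ∎

A periodic harmonic function $u$ is determined by its $L^2$ boundary values $f=u(0,\cdot)$ and $g=u(T,\cdot)$. Indeed, its $n$th Fourier coefficient solves $y''=n^2y$, so
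$$u(t,\theta)=\sum_{n\in\mathbb Z}\big(f_n\,p_n(t)+g_n\,p_n(T-t)\big)e^{in\theta},\qquad p_n(t)=\frac{\sinh n(T-t)}{\sinh nT}.\tag{3}$$
Here $f_n,g_n$ are the Fourier coefficients of $f,g$. Expressions at $n=0$ are always read as limits, so $p_0(t)=1-t/T$. Conversely, since $0\le p_n(t)\le e^{-|n|t}$ on $[0,T]$, formula (3) defines a harmonic function with any prescribed $L^2$ boundary values.

## 3. The mean chord

**Lemma 2.** *If $f$ is monotone and $0\le s\le\pi$, then*
$$\tfrac12\|f(\cdot+s)-f(\cdot-s)\|_1\le\sin s.\tag{4}$$
*If equality holds for all $s$, then $f(\theta)=e^{i(\theta+\alpha)}$ a.e. for some real $\alpha$.*

*Proof.* The function $d(\theta)=\frac12\big(\xi(\theta+s)-\xi(\theta-s)\big)$ takes values in $[0,\pi]$. Its mean is $s$, because $\xi(\theta)-\theta$ is periodic. The left side of (4) is the mean of $\sin d$, so (4) is Jensen's inequality.

By strict concavity, equality forces $d=s$ a.e. If this holds for all $s$, then $\xi(\theta)-\theta$ is invariant under all translations, so it is constant a.e. ∎

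For a periodic harmonic function $u$ with $L^2$ boundary values, define on the rectangle $Q=[0,T]\times[0,\pi]$
$$M(t,s)=\frac1{4\pi}\int_0^{2\pi}\big|u(t,\theta+s)-u(t,\theta-s)\big|\,d\theta.\tag{5}$$
Since $u$ is smooth for $0<t<T$,
$$\lim_{s\to0}\frac{M(t,s)}{\sin s}=\ell_u(t)\qquad(0<t<T).\tag{6}$$

**Lemma 3.** *Suppose that $u(0,\cdot)$ and $u(T,\cdot)$ are monotone functions multiplied by constants $a\ge0$ and $b\ge0$, respectively. Put*
$$\rho(t)=\frac{a\sinh(T-t)+b\sinh t}{\sinh T},\qquad D(t,s)=\rho(t)\sin s-M(t,s).$$
*Then $D$ is continuous and nonnegative on $Q$, and superharmonic in its interior. In particular, $\ell_u(t)\le\rho(t)$ for $0<t<T$.*

*Proof.* The function $M$ is continuous on $Q$, because $t\mapsto u(t,\cdot)$ and translations are continuous in $L^1$. For fixed $\theta$, the function $u(t,\theta+s)-u(t,\theta-s)$ is harmonic in $(t,s)$, so its modulus is subharmonic. Averaging over $\theta$ shows that $M$ is subharmonic. Since $\rho''=\rho$, the function $\rho(t)\sin s$ is harmonic. Hence $D$ is superharmonic.

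On the sides $s=0$ and $s=\pi$ we have $D=0$, by periodicity. On the sides $t=0$ and $t=T$ we have $D\ge0$, by Lemma 2. The minimum principle gives $D\ge0$ on $Q$, and (6) gives $\ell_u\le\rho$. ∎

## 4. Proof of Theorems A and C

Take $a=1$ and $b=R_*$. Then
$$\rho(t)=\cosh t+v\sinh t,\qquad v=\frac{R_*-\cosh T}{\sinh T}.$$

**Sufficiency.** If $R_*\ge\cosh T$, then $v\ge0$, so $\rho$ increases strictly from $1$ to $R_*$. Hence $\rho(t)e^{i\theta}$ is a harmonic homeomorphism onto $A(1,R_*)$.

**Necessity.** Let $h$ be a harmonic homeomorphism onto $A(1,R_*)$, normalized as in Section 2. By Lemma 1, Lemma 3 applies to $u=h$. Together with (2), it gives
$$1\le\ell_h(t)\le\cosh t+v\sinh t\qquad(0<t<T).$$
This contains the inequality of Theorem C. Subtracting $1$, dividing by $t$ and letting $t\to0$ gives $v\ge0$. That is, $R_*\ge\cosh T$.

**Equality.** Suppose first that $D\not\equiv0$. Then $D>0$ inside $Q$, by the strong minimum principle. Fix $\tau\in(0,T)$. By Hopf's lemma, $D(\tau,s)/\sin s$ stays bounded away from zero as $s\to0$ and as $s\to\pi$. (Explicitly, take a small disc in $Q$, of centre $\zeta_0$ and radius $\delta$, tangent to the side at $(\tau,0)$ or $(\tau,\pi)$. On the ring $\delta/2\le|\zeta-\zeta_0|\le\delta$, the minimum principle bounds $D$ below by a positive multiple of $\log(\delta/|\zeta-\zeta_0|)$.) Hence, for some $\varepsilon>0$,
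$$D(t,s)\ge\varepsilon\sinh t\,\sin s$$
on the boundary of $[0,\tau]\times[0,\pi]$, and therefore throughout this rectangle. By (2) and (6),
$$1\le\ell_h(t)\le\cosh t+(v-\varepsilon)\sinh t\qquad(0<t\le\tau).$$
Thus $v\ge\varepsilon>0$ and $\ell_h(\tau)<\rho(\tau)$. Since $\tau$ was arbitrary, the inequalities in both theorems are strict.

Equality in either theorem therefore forces $D\equiv0$. Lemma 2 then gives $h(0,\theta)=e^{i(\theta+\alpha)}$ and $h(T,\theta)=R_*e^{i(\theta+\beta)}$. By (3),
$$h(t,\theta)=k(t)e^{i\theta},\qquad k(t)=\frac{e^{i\alpha}\sinh(T-t)+e^{i\beta}R_*\sinh t}{\sinh T}.$$
For this map $M=|k(t)|\sin s$, so $D\equiv0$ says that $|k|=\rho$. This is equality in the triangle inequality, and so $e^{i\alpha}=e^{i\beta}$. Thus $h=\rho(t)e^{i(\theta+\alpha)}$. When $R_*=\cosh T$, this is the map (1). ∎

## 5. Proof of Theorem B

We use two facts about the curves $h(t,\cdot)$ for small $t$: they lie outside the unit disc, and they enclose area at least $\pi$.

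Write $\langle F,G\rangle=\operatorname{Re}\frac1{2\pi}\int_0^{2\pi}F\bar G\,d\theta$. A closed $C^1$ curve $\gamma$ has signed area $\pi\mathcal A(\gamma)$, where
$$\mathcal A(\gamma)=\langle\gamma,-i\gamma'\rangle=\sum_n n|\gamma_n|^2.$$
The bilinear form $\langle F,-iG'\rangle$ is symmetric. We need the classical isoperimetric inequality $\mathcal A(\gamma)\le\|\gamma'\|_1^2$, which holds whether or not $\gamma$ is simple. (In Hurwitz's proof one reparametrizes $\gamma$ at constant speed, and the inequality becomes $\sum n|\gamma_n|^2\le\sum n^2|\gamma_n|^2$.)

From now on let $T=\log\sigma$, and restrict $h$ to $0<t\le T$. Put
$$f=h(0,\cdot),\qquad g=h(T,\cdot),\qquad c=\cosh T.$$
By Lemma 1, $f$ is monotone. In particular, $\sum|f_n|^2=1$. We must show that $\|g\|_2\ge c$.

**Step 1: two linear inequalities.** Using (3), write $h=u+w$, where $u$ has boundary values $(f,0)$ and $w$ has boundary values $(0,g)$. The series for $w$ converges with all derivatives, locally uniformly in $|t|<T$. So as $t\to0$,
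$$u(t,\cdot)\to f\ \text{ in }L^2,\qquad \frac{w(t,\cdot)}t\to V:=\sum_n\frac{n\,g_n}{\sinh nT}\,e^{in\theta}\ \text{ in }C^1.$$

Since $|h|>1$,
$$1\le\|h(t,\cdot)\|_2^2=\sum_n p_n(t)^2|f_n|^2+2t\langle f,V\rangle+o(t).$$
The quotients $(1-p_n(t)^2)/(2t)$ are nonnegative and tend to $n\coth nT$. Fatou's lemma for sums gives
$$\langle f,V\rangle\ge\sum_n n\coth(nT)\,|f_n|^2.\tag{7}$$

Since $h(t,\cdot)$ is a positively oriented Jordan curve surrounding the unit disc,
$$1\le\mathcal A(h(t,\cdot))=\mathcal A(u(t,\cdot))+2t\langle f,-iV'\rangle+o(t).$$
The isoperimetric inequality and Lemma 3, with $a=1$ and $b=0$, give
$$\mathcal A(u(t,\cdot))\le\ell_u(t)^2\le p_1(t)^2=1-2t\coth T+o(t).$$
Therefore
$$\langle f,-iV'\rangle\ge\coth T.\tag{8}$$

**Step 2: completing the square.** Define the bounded real sequences
$$\beta_n=\frac{n\sinh T}{\sinh nT},\qquad m_n=\big(1+(c-1)n\big)\beta_n.$$
Multiply (7) by $\sinh T$, multiply (8) by $(c-1)\sinh T$, and add:
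$$\sum_n m_n\operatorname{Re}(f_n\bar g_n)\ge\sum_n\beta_n\cosh(nT)\,|f_n|^2+c(c-1).$$
Now sum the identities
$$|g_n|^2=|g_n-m_nf_n|^2+2m_n\operatorname{Re}(f_n\bar g_n)-m_n^2|f_n|^2$$
and use $\sum|f_n|^2=1$. The result is
$$\|g\|_2^2-c^2\ge\sum_n|g_n-m_nf_n|^2+\sum_n\delta_n|f_n|^2,\tag{9}$$
where
$$\delta_n=2\big(\beta_n\cosh nT-c\big)+\big(c^2-m_n^2\big).$$

**Step 3: $\delta_1=0$, and $\delta_n>0$ for $n\ne1$.** The first claim holds because $\beta_1=1$ and $m_1=c$.

For $n=0$ we have $m_0=\beta_0=(\sinh T)/T\in(1,c)$. Hence
$$\delta_0=(c-1)^2-(\beta_0-1)^2>0.$$

For $j=|n|\ge1$, both brackets in $\delta_n$ are nonnegative. First, $x\coth x$ increases strictly for $x>0$, so
$$\beta_n\cosh nT=j\coth(jT)\sinh T\ge c,$$
with strict inequality if $j\ge2$. Second, the binomial expansion of $e^{\pm jT}=(c\pm\sinh T)^j$ gives $\sinh jT\ge jc^{j-1}\sinh T$, that is, $0<\beta_n\le c^{1-j}$. By Bernoulli's inequality,
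$$|m_n|\le\big(1+(c-1)j\big)\,c^{1-j}\le c,$$
and the first inequality here is strict if $n<0$. This proves the claim.

**Conclusion.** By (9), $\|g\|_2\ge c$. If equality holds, then $f_n=0$ for $n\ne1$, and $g_n=m_nf_n$ for all $n$. Thus $f=e^{i(\theta+\alpha)}$ and $g=cf$. Formula (3) gives $h=\cosh t\;e^{i(\theta+\alpha)}$ for $0<t<T$, and real analyticity extends this identity to the whole annulus. ∎
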